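\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\bf SUM RULE BOUNDS ON CHIRAL EXTRAPOLATIONS\\ OF EXOTIC MESON MASSES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm
We bound the pion loop corrections to the mass of the isovector $1^{-+}$ meson without using a model of its structure or decays. At the first non-trivial order of the chiral and $1/N_c$ expansions each pion channel enters with a positive weight, and the Adler--Weisberger sum rule limits the total weight to two. This gives two-sided bounds, valid for any spectrum of intermediate mesons, on the non-linear part of the mass and on the error of a linear extrapolation. The existing estimate of the $m_\pi^3$ term due to the isoscalar exotic turns out to be its largest allowed value. The open $b_1\pi$ channel can outweigh all heavier channels together, with the opposite sign. Once the lighter mesons are accounted for, two standard fits to lattice data bracket the physical mass up to a small, known margin.

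\newpage

{\it 1. Introduction.}
Mesons whose $J^{PC}$ is forbidden to a quark--antiquark pair offer the most direct access to excitations of the gluon field. The best established of them is the isovector $\pi_1$, with $J^{PC}=1^{-+}$. A coupled channel analysis of the COMPASS data finds a single pole, with mass $1564\pm24\pm86$ MeV and width $492\pm54\pm102$ MeV~\cite{JPAC}. BESIII has recently observed the state in $\chi_{c1}$ decays, with a higher Breit--Wigner mass~\cite{BES}.

Lattice QCD supports the existence of such a meson, but the detailed results refer to heavy quarks. The hybrid spectrum has been mapped for pion masses between 391 and 702 MeV~\cite{Dudek}. The resonance pole has been located at $m_\pi\approx700$ MeV, and the extrapolated couplings point to a broad state decaying mainly to $b_1\pi$~\cite{Woss}. Many-body channels at present prevent a resonance calculation at the physical quark masses~\cite{Dudek}. Any comparison with experiment therefore rests on a chiral extrapolation.

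The non-linearity of this extrapolation was first studied by Thomas and Szczepaniak~\cite{TS}. Using flux tube couplings and a form factor, they found the open $P$- and $D$-wave channels to be of little importance. For the virtual transition to a degenerate isoscalar exotic, $\eta_1$, they obtained
\begin{equation}
\Sigma=-\frac{m_\pi^3}{12\pi f_\pi^2}\approx-3m_\pi^3 \label{ts}
\end{equation}
in GeV units, from a valence quark estimate of the axial charge. They concluded that the physical mass may lie 100 MeV or more below a linear extrapolation, and noted that further channels could increase the effect. Hedditch {\it et al.}~\cite{Hed} used that analysis to assign an uncertainty of order 50 MeV to a quenched calculation. Zhou {\it et al.}~\cite{Zhou} later evaluated the loops with infrared regularization. Their result contains several unknown couplings, has no $\eta_1\pi$ channel, and takes the $S$-wave vertices proportional to $m_\pi^2$. In each case a few channels are selected and nothing limits the rest.

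Our purpose is to replace these estimates by bounds which cover all pion channels. The tool is the Adler--Weisberger sum rule~\cite{AW}, in the algebraic form given by Weinberg~\cite{Wein}. It has been used before to limit individual pion couplings, for example those of heavy mesons~\cite{CP}. As far as we know, it has not been turned into a bound on the error of a chiral extrapolation.

\medskip
{\it 2. Pion loops and the axial sum rule.}
We write $m=m_\pi$, $x=m^2$ and $f=f_\pi=92.4$ MeV. The mass $M$ is the real part of the $\pi_1$ pole position in infinite volume, and $\Delta_n=M_n-M$ is the chiral limit splitting from a meson $n$. We make three assumptions.
\begin{itemize}
\item[(i)] Couplings are taken at leading order in $1/N_c$. Mesons, including hybrids, are then narrow, their scattering is given by tree graphs, and there are no poles of isospin two~\cite{Nc}.
\item[(ii)] The isospin-odd forward $\pi\pi_1$ amplitude grows more slowly than the energy, as expected from $\rho$ Regge exchange.
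\item[(iii)] We work to third order in $p$, where $m$ and the splittings of nearby mesons, of either sign, count as $p$~\cite{JMW}. Any second $\pi_1$, and any threshold without a pion, is counted as distant.
\end{itemize}
All bounds below refer to this order.

The lowest order coupling of a pion to the static meson fields $H$ is
\begin{equation}
{\cal L}=\frac1f\,H^\dagger\left(Q_a\,\partial_t\pi_a-{\bf S}_a\cdot\nabla\pi_a\right)H , \label{lag}
\end{equation}
with Hermitian matrices $Q_a$ and ${\bf S}_a$. The first term connects the $\pi_1$ to $1^+$ mesons in an $S$-wave. The second connects it to $0^-$, $1^-$ and $2^-$ mesons in a $P$-wave, so the two do not interfere. A pion of energy $\omega$ and momentum $k$ along the third axis is emitted with amplitude $(\omega Q_a+kS^3_a)/f$, up to a phase. Let $X_a(\lambda)=Q_a+S_a^3$, acting on states of helicity $\lambda$, and define the weight of a channel by
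\begin{equation}
w_n=\frac13\sum_{\lambda}\sum_{a,d}\left|\langle n,d|X_a(\lambda)|\pi_1,c\rangle\right|^2 . \label{w}
\end{equation}
Here $c$ and $d$ are isospin labels, and $w_n$ does not depend on $c$. After the energy and angular integrations the one-loop graph gives
\begin{equation}
M=a+bx+\re\Sigma,\qquad
\Sigma=-\frac1{4\pi^2f^2}\sum_nw_nF_{L_n}(x,\Delta_n), \label{mass}
\end{equation}
where $L_n=0$ or $1$ is the partial wave and
\begin{equation}
F_L(x,\Delta)=\int_m^\infty d\omega\,\frac{k\,v_L}{\omega+\Delta-i0},\qquad v_0=\omega^2,\quad v_1=k^2 . \label{F}
\end{equation}
Only the terms of order $x^0$ and $x^1$ diverge. We absorb them into $a$ and $b$, so that $F_L=F_L'=0$ at $x=0$, a prime denoting $\partial/\partial x$. No form factor is then needed.

Nothing else contributes a non-linear term at order $p^3$. The leading two-pion vertex is antisymmetric in isospin and has no tadpole. The other two-pion vertices, recoil and distant mesons enter at $p^4\ln p$, and $D$-waves at $p^5$. Very close to an $S$-wave threshold the neglected ${\cal O}(p^2)$ shift of $\Delta_n$ gives an error of order $p^{7/2}$.

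The weights are not independent. Weinberg's theorem~\cite{Wein} may be stated as follows. In the chiral limit, write the collinear amplitude for $A\to B\pi_a$ at helicity $\lambda$ as $(M_A^2-M_B^2)\langle B|X_a(\lambda)|A\rangle/f$, up to a phase. Between degenerate states $X_a(\lambda)$ is the axial charge. If the forward amplitudes are given by tree graphs and behave as in (ii), the Hermitian matrices $X_a(\lambda)$ obey
\begin{equation}
[X_a(\lambda),X_b(\lambda)]=i\epsilon_{abc}T_c , \label{alg}
\end{equation}
where $T_c$ is the isospin. For nearby states this is the matrix introduced above, since for a massless pion $\omega=k=|\Delta_n|$ and $2M|\Delta_n|\simeq|M^2-M_n^2|$.

By (i), the $\pi_1$ is connected only to isoscalars and isovectors. For these, respectively,
\[
\langle n|X_a|\pi_1,c\rangle=\alpha_n\delta_{ac},\qquad
\langle n,d|X_a|\pi_1,c\rangle=-i\beta_n\epsilon_{adc}.
\]
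Take Eq.~(\ref{alg}) between $\langle\pi_1,d|$ and $|\pi_1,c\rangle$. The right hand side is $\delta_{ad}\delta_{bc}-\delta_{ac}\delta_{bd}$, and each intermediate state supplies this tensor multiplied by $|\alpha_n|^2$ or $|\beta_n|^2$. Hence, for each helicity,
\begin{equation}
\sum_{I=0}|\alpha_n(\lambda)|^2+\sum_{I=1}|\beta_n(\lambda)|^2=1 . \label{sr}
\end{equation}
The weight in Eq.~(\ref{w}) is the helicity average of $|\alpha_n|^2$ for an isoscalar and of $2|\beta_n|^2$ for an isovector. It follows that
\begin{equation}
w_n\ge0,\qquad \sum_nw_n\le2 . \label{two}
\end{equation}
No statement about the gluon field in the exotic meson has been used.

To exploit Eq.~(\ref{two}) we need to control $F_L$ for all $\Delta$. Differentiating Eq.~(\ref{F}) and using $\omega^2=k^2+x$, we have
\begin{equation}
F_1''=\tfrac34I,\qquad F_0=F_1+xK,\qquad K'=-\tfrac12I,\qquad K(0)=0, \label{ode}
\end{equation}
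where
\begin{equation}
I=\int_0^\infty\frac{dk}{\omega(\omega+\Delta-i0)}=\frac{\arccos(\Delta/m)}{\sqrt{x-\Delta^2}} . \label{I}
\end{equation}
With $z=(\Delta-i0)/m$, integration gives $K=-m[\sqrt{1-z^2}\arccos z+z\ln2z]$ and $F_L=m^3h_L(z)$, where
\begin{align}
h_1(z)&=(1-z^2)^{3/2}\arccos z+\left(\tfrac32z-z^3\right)\ln2z+\tfrac14z,\nonumber\\
h_0(z)&=-z^2(1-z^2)^{1/2}\arccos z+\left(\tfrac12z-z^3\right)\ln2z+\tfrac14z. \label{h}
\end{align}
For $z>1$, $\sqrt{1-z^2}\arccos z$ becomes $-\sqrt{z^2-1}\,{\rm arccosh}\,z$. Equivalent functions are familiar from the nucleon--$\Delta$ system and from charmed mesons~\cite{loops}. As a check, the nucleon has $w=3g_A^2/4$, and $h_1(0)=\pi/2$ reproduces $-3g_A^2m^3/32\pi f^2$. At large $z$ one finds $h_0\simeq-(\ln 2z)/8z$. The $m^2\ln m$ term which a constant $S$-wave vertex produces in the formulas of Ref.~\cite{TS} is thus absent, because the chiral vertex is proportional to $\omega$.

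For $\Delta>0$ we insert the identity
\[
\frac1{\omega(\omega+\Delta)}=\frac2\pi\int_0^\infty\frac{d\sigma(q)}{q^2+\omega^2},\qquad d\sigma=\frac{\Delta\,dq}{q^2+\Delta^2},
\]
into Eq.~(\ref{I}) and obtain $I=\int d\sigma\,(x+q^2)^{-1/2}$. Since $F_0''=-\frac14I-\frac12xI'$, this gives
\begin{equation}
F_1''=\frac34\int\frac{d\sigma}{(x+q^2)^{1/2}},\qquad
F_0''=-\frac14\int\frac{q^2\,d\sigma}{(x+q^2)^{3/2}} . \label{spec}
\end{equation}
The measure $d\sigma$ is positive, has total mass $\pi/2$, and concentrates at $q=0$ as $\Delta\to0$. It also obeys $q^2d\sigma\le\frac12q\,dq$, and
\[
\frac18\int_0^\infty \frac{q\,dq}{(x+q^2)^{3/2}}=\frac16\,(x^{3/2})'' .
\]
Each further derivative of the integrands has a fixed sign. Therefore, for every $\Delta\ge0$ and every $j\ge2$,
\begin{equation}
0\le\frac{F_1^{(j)}}{(x^{3/2})^{(j)}}=\int d\sigma\left(\frac{x}{x+q^2}\right)^{j-3/2}\le\frac\pi2,\qquad
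-\frac16\le\frac{F_0^{(j)}}{(x^{3/2})^{(j)}}\le0 . \label{ratio}
\end{equation}
For mesons lighter than the exotic we use $\arccos(-z)=\pi-\arccos z$ in Eq.~(\ref{h}), which yields
\begin{gather}
\re F_L(x,-|\Delta|)=\pi\Theta_L-F_L(x,|\Delta|),\nonumber\\
\Theta_1=(x-\Delta^2)_+^{3/2},\qquad \Theta_0=-\Delta^2(x-\Delta^2)_+^{1/2}. \label{refl}
\end{gather}
Here $(u)_+=\max(u,0)$. The terms $\Theta_L$ set in at the pion mass where the decay closes, a type of non-analyticity discussed in Ref.~\cite{Guo}.

We can now bound the full self energy. Integrating Eq.~(\ref{ratio}) for $j=2$ twice, we find $0\le h_1\le\pi/2$ and $-1/6\le h_0\le0$ for $z\ge0$. For $z=-y<0$, Eq.~(\ref{refl}) and $y^2\sqrt{1-y^2}\le2/(3\sqrt3)$ give $-1.21\le\re h_0\le1/6$. The remaining case is
\[
\re h_1(-y)=\pi(1-y^2)_+^{3/2}-h_1(y).
\]
The function $h_1(y)$ is decreasing and convex, because $I$ has these properties as a function of $\Delta$. For $y\ge1/\sqrt2$ the right hand side thus lies between $-h_1(1/\sqrt2)\approx-0.70$ and $\pi/2^{3/2}\approx1.11$. For $y\le1/\sqrt2$ it is concave, and positive at both ends. Its slope changes sign between $y=0.16$ and $0.17$, where its maximum is $1.894$. In all cases $-1.21\le\re h_L\le1.90$, and Eq.~(\ref{two}) gives
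\begin{equation}
-11.3\,m_\pi^3\le\re\Sigma\le7.2\,m_\pi^3 \label{main}
\end{equation}
in GeV units. This replaces Eq.~(\ref{ts}), and it includes every open and closed channel.

The sum rule allows no substantial improvement of Eq.~(\ref{main}). The lower limit is reached, up to rounding, if isovector $0^{--}$ and $1^{--}$ mesons at $z\approx-0.16$ saturate Eq.~(\ref{sr}) for $\lambda=0$ and $\lambda=\pm1$, respectively. A single $1^{+-}$ isovector with $w=2$ at $z=-\sqrt{2/3}$, where $\re h_0=-1.11$, gives $+6.6\,m_\pi^3$.

The quantity of practical interest is the error of an extrapolation. Suppose that $M$ is known at $x_1<\dots<x_{N+1}$, all above the physical point $x_0$, and let $x_i=m_i^2$. For any function $F$, let $A_N[F]$ be the value at $x_0$ of the polynomial of degree $N$ which agrees with $F$ at these points. For smooth $F$ the interpolation remainder is
\begin{equation}
\delta_N[F]\equiv F(x_0)-A_N[F]=(-1)^{N+1}\int_{x_0}^{x_{N+1}}dx\,G(x)F^{(N+1)}(x), \label{peano}
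\end{equation}
with a kernel $G\ge0$ that depends only on the points. We put $E_N=\delta_N[x^{3/2}]$, which is positive. In particular,
\[
E_1=\frac{(m_1-m_0)(m_2-m_0)(m_0m_1+m_0m_2+m_1m_2)}{m_1+m_2}.
\]
Eqs.~(\ref{ratio}) and (\ref{peano}) imply, for $\Delta\ge0$,
\begin{equation}
0\le\delta_N[F_1]\le\frac\pi2E_N,\qquad-\frac16E_N\le\delta_N[F_0]\le0 . \label{dF}
\end{equation}

For a linear extrapolation the threshold terms can also be bounded in closed form. With $u_i=x_i-x_0$ and $r=u_1/(u_2-u_1)$ we have
\[
\delta_1[F]=F(x_0)-(1+r)F(x_1)+rF(x_2).
\]
Set $t=\Delta^2$ and $\psi(t)=-\delta_1[(x-t)_+^{1/2}]$, so that
\[
\delta_1[\Theta_0]=t\,\psi(t),\qquad \frac{d}{dt}\,\delta_1[\Theta_1]=\frac32\,\psi(t).
\]
For $t<x_0$, $\psi$ is positive and increasing by Eq.~(\ref{peano}). For $t\ge x_0$ it equals $(1+r)(x_1-t)_+^{1/2}-r(x_2-t)_+^{1/2}$. This decreases on $[x_0,x_1]$, passes through zero at $t_*=x_0+u_1u_2/(u_1+u_2)$, and is never positive afterwards. Thus $\delta_1[\Theta_1]$ rises from $E_1$ at $t=0$ to a maximum at $t_*$ and then falls to zero. Also $-rt(x_2-t)_+^{1/2}\le t\psi\le t_*\psi(x_0)$. We conclude that $0\le\delta_1[\Theta_1]\le U_1$ and $-V\le\delta_1[\Theta_0]\le U_0$, where
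\[
U_1=\frac{u_1u_2}{\sqrt{u_1+u_2}}\ge E_1,\qquad
U_0=\frac{t_*\sqrt{u_1u_2}}{\sqrt{u_1}+\sqrt{u_2}},\qquad
V=\frac{2r\,m_2^3}{3\sqrt3}.
\]
By Eqs.~(\ref{refl}) and (\ref{dF}), $\delta_1[\re F_L]/\pi$ for a lighter meson lies in $[-E_1/2,\,U_1]$ if $L=1$, and in $[-V,\,U_0+E_1/6\pi]$ if $L=0$. For $\Delta\ge0$ it lies inside the first of these intervals. Eq.~(\ref{two}) then gives, for any spectrum and any couplings,
\begin{equation}
-\frac{\max(U_1,\;U_0+E_1/6\pi)}{2\pi f^2}\;\le\;M_{\rm phys}-M_{\rm linear}\;\le\;\frac{\max(V,\;E_1/2)}{2\pi f^2}. \label{lin}
\end{equation}
The limits are listed in the last row of Table~1. Since Eqs.~(\ref{main}) and (\ref{lin}) hold for all $\Delta_n$, they remain true if the mass of an intermediate meson is spread over any positive line shape.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
$(m_1,m_2)$ [MeV] & $(170,236)$ & $(236,391)$ & $(391,524)$\\
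$E_1$ [$10^{-3}$ GeV$^3$] & $0.743$ & $7.07$ & $35.3$\\
\hline
$\eta_1\pi$, Eq.~(\ref{ts}) & $-2.3$ & $-22$ & $-110$\\
$b_1\pi$ & $-0.2$ & $+66$ & $-44$\\
all $\Delta_n\ge0$, Eq.~(\ref{heavy}) & $[-4,+1]$ & $[-38,+4]$ & $[-189,+20]$\\
\hline
all channels, Eq.~(\ref{lin}) & $[-34,+35]$ & $[-222,+162]$ & $[-1022,+1136]$\\
\hline
\end{tabular}
\caption{Contributions to $M_{\rm phys}-M_{\rm linear}$ in MeV, for $m_0=138$ MeV. The rows for $b_1\pi$ and for $\Delta_n\ge0$ assume $\Gamma(b_1\pi)=400$ MeV. The last row uses no couplings or meson masses.}
\end{table}

More can be said about an open channel, because its weight is measurable. The imaginary part of Eq.~(\ref{F}), before subtraction, gives the partial widths
\begin{equation}
\Gamma_S=\frac{w\,\Delta^2k}{2\pi f^2},\qquad\Gamma_P=\frac{w\,k^3}{2\pi f^2},\qquad k=\sqrt{\Delta^2-m_0^2}. \label{width}
\end{equation}
A single width therefore fixes the whole non-linear contribution of its channel. As an illustration take $M=1564$ MeV and $M_{b_1}=1230$ MeV. For $-\Delta$ we use the energy of the decay pion, 304 MeV, which gives the correct phase space. The $b_1\pi$ weight is then
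\begin{equation}
w_{b}=\Gamma(b_1\pi)/467\mbox{ MeV}. \label{wb}
\end{equation}
In view of the total width of Ref.~\cite{JPAC} and the dominance of this mode in Ref.~\cite{Woss}, we choose $\Gamma(b_1\pi)=400$ MeV, or $w_b=0.86$.

The resulting shifts, obtained from Eq.~(\ref{h}), are shown in Table~1. They are negligible if the decay is open at all the masses used, and large once its threshold is crossed. For data at 236 and 391 MeV the shift is $+66$ MeV, three times that from Eq.~(\ref{ts}) and opposite in sign. (Using the mass difference, 334 MeV, for $-\Delta$ gives about $+50$ MeV, which indicates the size of recoil corrections.) The possibility that decay channels raise the mass was noted in Ref.~\cite{Hed}. Here the size of the effect follows from the width. The smallness of the open channels found in Ref.~\cite{TS} for $P$- and $D$-waves does not extend to the dominant $S$-wave.

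We turn to the virtual transitions. For a degenerate $\eta_1$, rotational invariance requires $\alpha(\lambda)=g\lambda$, so that $w=2g^2/3$. The $S$-wave $b_1\pi$ coupling has $|\beta|^2=w_b/2$ at every helicity. Eq.~(\ref{sr}) at $\lambda=1$ then gives
\begin{equation}
\Sigma_{\eta_1\pi}=-\frac{g^2m_\pi^3}{12\pi f^2},\qquad g^2\le1-\frac{w_b}2 . \label{eta}
\end{equation}
Eq.~(\ref{ts}) corresponds to $g=1$. It is the largest value possible, and it requires the $\pi_1$ to decouple from $b_1\pi$ and from every other pion channel at helicity one. With $w_b=0.86$ the coefficient falls from $3.1$ to at most $1.8$ GeV$^{-2}$.

The other mesons with $\Delta_n\ge0$, among them the heavier hybrids, have unknown masses and couplings. These are not needed. Let $W_+$ be the total weight of all channels with $\Delta_n\ge0$, so that $W_+\le2-w_b$. Let $\widetilde M$ be the mass after the contributions with $\Delta_n<0$ have been subtracted. Eq.~(\ref{dF}) gives
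\begin{equation}
-\frac{W_+E_N}{8\pi f^2}\le\widetilde M(x_0)-A_N[\widetilde M]\le\varepsilon_N,\qquad
\varepsilon_N=\frac{W_+E_N}{24\pi^2f^2}. \label{heavy}
\end{equation}
For these channels the downward shift proposed in Ref.~\cite{TS} is thus a general property, apart from a margin $3\pi$ times smaller than the largest possible shift. In the middle column of Table~1, however, all of them together cannot cancel the $b_1\pi$ term. With three lattice masses, 236, 391 and 524 MeV, one has $E_2=2.34\times10^{-3}$ GeV$^3$. Even for $W_+=2$, they then change the result of a quadratic extrapolation by no more than $-22$ or $+2.4$ MeV.

A lower limit can also be taken from the lattice data themselves. For $N\ge2$, replace the term $x^N$ in the interpolating polynomial by $c\,x^{3/2}$, and let $B_N$ be the value of this fit at $x_0$. For $N=2$ the two fits are the familiar ones, with a term $m_\pi^4$ or a term $m_\pi^3$. We claim that
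\begin{equation}
B_N[\widetilde M]-\varepsilon_N\le\widetilde M(x_0)\le A_N[\widetilde M]+\varepsilon_N . \label{bracket}
\end{equation}
The upper limit is Eq.~(\ref{heavy}). Both fits are linear in the data and reproduce $a+bx$, so for the lower limit we may treat the $P$- and $S$-waves separately.

For the $P$-waves we count zeros, as in the theory of Chebyshev systems~\cite{KS}. Let $R(x)$ be their total contribution minus its fit. By Eq.~(\ref{ratio}),
\[
\frac{R^{(N)}}{(x^{3/2})^{(N)}}=-c-\frac1{4\pi^2f^2}\sum_nw_n\int d\sigma_n\left(\frac{x}{x+q^2}\right)^{N-3/2}.
\]
If all the weight is at $\Delta_n=0$ the fit is exact. Otherwise the right hand side decreases strictly with $x$, and $R^{(N)}$ has at most one positive zero. Since $R$ vanishes at $N+1$ points, Rolle's theorem shows that $R^{(j)}$ has exactly $N+1-j$ positive zeros, and that the smallest of them increases with $j$. To the left of $x_1$, successive derivatives therefore have opposite signs. There $R^{(N)}$ has the sign of $(x^{3/2})^{(N)}$, which is $(-1)^N$. Hence $R(x_0)>0$.

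Now let $Y(x)$ be the total $S$-wave contribution. Its fitted coefficient $c$ is the ratio of the $N$th divided differences of $Y$ and $x^{3/2}$, so Eq.~(\ref{ratio}) gives $0\le cE_N\le\varepsilon_N$. The two fits agree at the data points, which implies $B_N[Y]-A_N[Y]=cE_N$. Since $\delta_N[Y]\ge0$ by Eq.~(\ref{dF}),
\[
Y(x_0)-B_N[Y]=\delta_N[Y]-cE_N\ge-\varepsilon_N .
\]
Adding the two parts proves Eq.~(\ref{bracket}). The sum rule enters this result only through the size of the margin $\varepsilon_N$.

\medskip
{\it 3. Conclusions.}
We have shown that the pion channels of the isovector exotic meson share a total weight of at most two. At leading order this bounds the non-linear part of its mass, Eq.~(\ref{main}), and the error of a linear extrapolation, Eq.~(\ref{lin}), in terms of $f_\pi$ and the pion masses alone. The derivations of these bounds, and of Eqs.~(\ref{heavy}) and (\ref{bracket}), do not depend on the spin of the state. They apply equally to the isovector $0^{+-}$ and $2^{+-}$ exotics.

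The open and virtual channels compete for this weight. A large $b_1\pi$ width reduces the largest allowed $\eta_1\pi$ term, and produces a correction of its own whose sign depends on where the lattice masses lie relative to the threshold. A reliable extrapolation should therefore treat the mesons lighter than the exotic explicitly, through Eqs.~(\ref{h}) and (\ref{width}). Those whose channels are already closed at the physical point require couplings from the lattice. All the remaining channels can be bracketed by two simple fits.

These results hold under assumptions (i)--(iii). We have not bounded the terms of higher order in $p$ or $1/N_c$, and the width of the $\pi_1$ is included only to first order. For so broad a state, and for pion masses of 400--500 MeV, such corrections may be substantial. The last column of Table~1 in particular shows only that symmetry by itself does not control an extrapolation from that region. With pion masses of 170 and 236 MeV, on the other hand, the leading pion loops cannot move a linear extrapolation by more than 35 MeV, whatever the spectrum and couplings turn out to be.

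\end{document}
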